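\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\thmbox}[1]{\begin{center}\fbox{\parbox{0.92\linewidth}{#1}}\end{center}}

\begin{document}

\title{Optimal Flavor Protection:\\ Tree Inversion, Chain Locality,\\ and a Sharp Floor on Flavor-Changing $Z$ Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chains of vectorlike quarks can generate hierarchical Yukawa couplings at the TeV scale, and their locality is credited with suppressing flavor-changing neutral currents. We determine how much suppression locality can supply at tree level. For any network of doublet and singlet messengers with independent, untuned coefficients, we prove a lower bound on the largest flavor-changing $Z$ coupling of the $u$ or $d$ quark. In units of $v^2/M^2$ the bound is of order $|V_{us}|\lambda^2$ with singlets alone, $|V_{us}|(m_u/m_c)\lambda^2$ with doublets alone, and $|V_{us}|\,y_u(m_u/m_c)^{1/2}\lambda$ in general. Here $M$ is the messenger scale and $\lambda$ measures the underlying Higgs couplings. For $\lambda\sim1$ and the $B$-lattice quark masses the three floors are $0.2$, $4\times10^{-4}$ and $6\times10^{-8}$, and we construct networks that attain each of them. The construction rests on an exact inversion formula for trees, which extends the chain path-sum theorem to canonically normalized Yukawa couplings and to the $Z$ couplings. The networks accommodate all quark masses and CKM parameters, need no non-Abelian flavor symmetry, and have no tree-level neutral flavor change among down-type quarks at any order in $v/M$. A compact example also suppresses the Higgs box contributions to meson mixing.
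\end{abstract}

\maketitle

\section{Introduction}

\noindent
\textit{A network of heavy quarks that produces the Cabibbo angle also produces a flavor-changing $Z$ coupling of the $u$ or $d$ quark. Unless its parameters are tuned or tied together by a symmetry, that coupling cannot fall below a floor set by $|V_{us}|$ and the light-quark masses, whatever the shape of the network. We compute this floor and build networks that reach it.}
\bigskip

In the Froggatt--Nielsen mechanism a small Yukawa coupling is a product of mixings along a line of heavy fermions~\cite{FN,LNS}. Whether those fermions can be light enough to produce depends on the flavor-changing neutral currents (FCNCs) that they induce.

Barger's Unified Flavor (UF) framework~\cite{UF} uses a four-site chain of singlet vectorlike quarks (VLQs) to realize the $B$-lattice, in which Yukawa couplings are powers of $\e^{1/9}$ with $\e=1/B=14/75$. Its central result is a Path-Sum Theorem for the corner element of the inverse chain mass matrix. It is accompanied by estimates indicating that chain locality acts as a GIM mechanism. The corner element does not include the normalization of the light states, and it does not determine their $Z$ couplings. A single chain also gives a Yukawa matrix of rank one, so a realistic model is a network of several chains.

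Such networks have been studied through examples. In the singlet chains of Arkani-Hamed, Figueiredo, Hall and Manzari (AFHM)~\cite{AFHM}, generic couplings leave flavor violation of Cabibbo size. Clockwork models suppress it by products of zero-mode overlaps~\cite{Clockwork}. The chains of Refs.~\cite{MFP,GPS} suppress it with an $SU(2)$ flavor symmetry. These examples leave open how small the FCNCs of a network can be.

We answer this question for the tree-level $Z$ couplings of networks with independent coefficients. Specifically, we
\begin{enumerate}
\item prove a lower bound valid for every graph, with any number of sites, loops and Higgs vertices (Sec.~\ref{sec:floor});
\item extend the Path-Sum Theorem to exact formulas for the normalized Yukawa and $Z$ couplings of a tree (Sec.~\ref{sec:tree});
\item construct networks with the $B$-lattice masses that saturate the bound (Sec.~\ref{sec:textures});
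\item give a model with 22 Dirac color triplets in which the Higgs box diagrams are suppressed as well (Secs.~\ref{sec:bench} and~\ref{sec:box}).
\end{enumerate}

\noindent
\emph{Relation to earlier work.}
Tree-level matching for VLQs is standard~\cite{dAPS}. It is well known that the Cabibbo angle prevents alignment with both quark sectors~\cite{NS,BGNP}. Calibbi \emph{et al.}\ used this fact to estimate minimal messenger effects as functions of assumed rotation angles~\cite{CLPZ}. Right-handed angles of order $|V_{ij}|m_i/m_j$, and their generation by wave-function factors, are familiar from alignment models~\cite{LNS,NR}. Greljo, Ponce D\'iaz and Sch\"onewei\ss~\cite{GPS} observed that moving the Higgs vertex along one chain leaves the product of the flavor-diagonal left- and right-handed $Z$ couplings fixed in order of magnitude. Equation~\eqref{eq:sumrule} is an exact inequality of that kind for any network. They also noted that generating the CKM matrix in the up sector removes the down-type tree-level FCNCs, an idea we use. Patel~\cite{Patel} determined the number and support of the zero modes of a general mass graph. To our knowledge, the general floor on the flavor-changing couplings and its saturation are new.

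\section{Lattice Power Counting}
\label{sec:lattice}

\subsection{Exponents and generic coefficients}

Every nonzero coupling of a network, with masses measured in units of $M$, is written as
\begin{equation}
c_\ell\,\e^{\,p_\ell},\qquad p_\ell\in\mathbb{Q},\quad p_\ell\ge0 .
\end{equation}
The graph and the exponents define the model. The $c_\ell$ are \emph{independent} complex numbers.

We write $F\lesssim F'$ if $F/F'$ stays bounded as $\e\to0$ for generic $c_\ell$, meaning outside a proper real-algebraic subset. The symbols $\sim$ and $\ll$ are defined likewise. This is the usual sense of a Froggatt--Nielsen estimate. The implied constants may depend on the graph and on the $c_\ell$.

With $\xi\equiv\e^{1/9}$, the $B$-lattice values~\cite{UF} are
\begin{equation}
\begin{aligned}
(y_u,y_c,y_t)&\sim(\xi^{64},\xi^{30},1),\\
(y_d,y_s,y_b)&\sim(\xi^{59},\xi^{43},\xi^{22}),\\
|V_{us}|\sim\xi^{8}&,\qquad |V_{cb}|\sim\xi^{17}.
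\end{aligned}
\label{eq:data}
\end{equation}
We have normalized the down sector using $m_b/m_t=2.794/169\simeq\xi^{22}$, from the masses at $M_Z$ quoted there. The lower bound does not rely on these particular exponents. It uses only
\begin{equation}
\begin{gathered}
0<y_{f1}\ll y_{f2}\ll y_{f3}\qquad(f=u,d),\\
|V_{ub}|,\,|V_{cb}|\ll\theta\equiv|V_{us}|\ll1 .
\end{gathered}
\label{eq:hyp}
\end{equation}

\subsection{Stability under differentiation}

Multiply any subset of the $c_\ell$ by $e^s$, and let $\partial$ denote $d/ds$ at $s=0$. Each vector or matrix $F$ that we differentiate is a Laurent series in a root of $\e$, with coefficients rational in $c_\ell$ and $c_\ell^*$ (Appendix~\ref{app:series}). The derivative acts only on the coefficients, so it cannot lower the leading power:
\begin{equation}
\boxed{\;\|\partial F\|\lesssim\|F\|\;}
\label{eq:rule}
\end{equation}
A quantity that is small for generic coefficients must therefore have small derivatives. This is where the independence of the $c_\ell$ enters the proof.

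\section{Field Content and Light-Quark Couplings}

\subsection{General messenger network}

Sector $\sigma=q,u,d$ contains $n_\sigma+3$ \emph{sites}, which are Weyl fields with the quantum numbers and chirality of $q_L$, $u_R$ or $d_R$. It also contains $n_\sigma$ \emph{mirrors} $Q_R$, $U_L$ or $D_L$ of the opposite chirality. The Lagrangian is
\begin{align}
-\mathcal{L}={}&M\left(\bar Q_RA_q\,q_L+\bar U_LA_u\,u_R+\bar D_LA_d\,d_R\right)\nonumber\\
&+\bar q_L\Lambda_u u_R\widetilde H+\bar q_L\Lambda_d\,d_RH+\text{h.c.}
\label{eq:L}
\end{align}
Each $A_\sigma$ is an $n_\sigma\times(n_\sigma+3)$ matrix of rank $n_\sigma$. The patterns of zeros in $A_\sigma$ and $\Lambda_f$ are arbitrary. As in Ref.~\cite{AFHM}, the mass mixings are soft parameters and there is no light flavon.

Let $\lambda$ be the smallest nonzero singular value of $\Lambda_u$ and $\Lambda_d$. If every Higgs vertex has exponent zero, then $\lambda\sim1$ and the mass network generates the whole hierarchy.

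\subsection{Yukawa and $Z$ couplings}

The light fields span the kernels of the $A_\sigma$. In each sector define
\begin{equation}
K=A^\dagger(AA^\dagger)^{-1},\quad P=1-KA,\quad G=KK^\dagger .
\end{equation}
Thus $P$ projects on the kernel, and $G$ inverts $A^\dagger A$ on its orthogonal complement. The Yukawa matrices of the canonically normalized light fields are
\begin{equation}
Y_f=P_q\Lambda_fP_f .
\end{equation}

Let $v=174$~GeV. To first order in $v$, the equations of motion give a light left-handed quark the component $-(v/M)K_f^\dagger\Lambda_f^\dagger f_L$ along the singlet mirrors. A light right-handed quark has the component $-(v/M)K_q^\dagger\Lambda_ff_R$ along the doublet mirrors. These components carry the wrong isospin, so at order $v^2$
\begin{equation}
\delta\mathcal{L}=\frac{gT_3^f}{c_W}\frac{v^2}{M^2}Z_\mu
\left(\bar f_R\gamma^\mu X^R_ff_R-\bar f_L\gamma^\mu X^L_ff_L\right),
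\end{equation}
where
\begin{equation}
X^L_f=P_q\Lambda_fG_f\Lambda_f^\dagger P_q,\quad
X^R_f=P_f\Lambda_f^\dagger G_q\Lambda_fP_f .
\label{eq:X}
\end{equation}
No expansion in the hops has been made. Higgs couplings between two mirrors would not contribute to $Y$ or $X$ at this order.

Each $X$ is a sum over mirrors,
\begin{equation}
X=\sum_\alpha w_\alpha w_\alpha^\dagger,
\label{eq:w}
\end{equation}
with $w_\alpha=P_q\Lambda_fK_f|\alpha\rangle$ on the left and $w_\alpha=P_f\Lambda_f^\dagger K_q|\alpha\rangle$ on the right.

A hat denotes the mass basis. For $\chi=L,R$ we define
\begin{equation}
x^\chi_f=(\hat X^\chi_f)_{11},\quad
\eta^\chi_f=\sqrt{|(\hat X^\chi_f)_{21}|^2+|(\hat X^\chi_f)_{31}|^2}.
\end{equation}
The quantity to be bounded is
\begin{equation}
\eta=\max_{f,\chi}\eta^\chi_f ,
\end{equation}
which measures the largest of the $uc$, $ut$, $ds$ and $db$ couplings.

\section{General Floor Theorem}
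\label{sec:floor}

We first show that a small FCNC forces the lightest quark to be aligned with the sites of the network. We then show that the Cabibbo angle limits this alignment, for both chiralities. A sum rule converts these limits into a bound on $\eta$.

For a given $f$ and chirality, let $\cH$ be $YY^\dagger$ (left) or $Y^\dagger Y$ (right), acting on the light space. Its eigenvalues are $h_j=y_{fj}^2$ and its unit eigenvectors are $e_j$. Put $\Pi=e_1e_1^\dagger$, and let $\Pi_\perp$ be its complement in the light space. Then $\eta^\chi_f=\|\Pi_\perp X\Pi\|$.

\subsection{Rescaling one field}

Let the columns of $\Psi$ be an orthonormal basis of $\ker A$. For each site $a$ define
\begin{equation}
z_a=\Psi^\dagger|a\rangle,\qquad S^a=z_az_a^\dagger,\qquad \sum_aS^a=1 .
\label{eq:complete}
\end{equation}
It follows that $\|z_a\|\le1$, and that some site has $|e_1^\dagger z_a|\sim1$.

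\emph{Rescaling a mirror.} Multiplying row $\alpha$ of $A$ by $e^s$ leaves the kernel, and hence $Y$, unchanged. It multiplies column $\alpha$ of $K$ by $e^{-s}$. In the corresponding sum~\eqref{eq:w},
\begin{equation}
\partial X=-2w_\alpha w_\alpha^\dagger,\qquad\partial\Pi=0 .
\label{eq:mirror}
\end{equation}

\emph{Rescaling a site.} Multiply all couplings of site $a$ by $e^s$, and put $D=\exp(s|a\rangle\langle a|)$. Then $A\to AD$, while $\Lambda\to D\Lambda$ for a doublet and $\Lambda\to\Lambda D$ for a singlet. An orthonormal basis of the new kernel is
\begin{equation}
\begin{gathered}
\Psi(s)=D^{-1}\Psi N,\\
N=(\Psi^\dagger D^{-2}\Psi)^{-1/2}=1+sS^a+O(s^2).
\end{gathered}
\end{equation}
It obeys $\Psi^\dagger\partial\Psi=-S^a+S^a=0$. Hence $\partial(\Psi^\dagger F)=\Psi^\dagger\partial F$ for any vector $F$ in the light space, and similarly for operators. Equation~\eqref{eq:rule} therefore applies to components in this moving basis.

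The factors of $D$ cancel between $\Lambda$ and $\Psi(s)$, leaving
\begin{equation}
\begin{aligned}
\text{doublet site:}&\quad Y\to NY,& w^L_\alpha&\to Nw^L_\alpha,\\
\text{singlet site:}&\quad Y\to YN,& w^R_\alpha&\to Nw^R_\alpha .
\end{aligned}
\label{eq:site}
\end{equation}
Rescaling a doublet site does not change the vectors $z_b$ of the singlet sectors.

\subsection{Small FCNCs force alignment}

Fix $f$ and $\chi$, and suppose $x\equiv x^\chi_f$ is not identically zero. Since $x=\sum_\alpha\|\Pi w_\alpha\|^2$, one of the vectors, $w$, has $\|\Pi w\|^2\sim x$. Apply Eqs.~\eqref{eq:rule} and~\eqref{eq:mirror} to $F=\Pi_\perp X\Pi$:
\begin{equation}
\|\Pi_\perp w\|\,\|\Pi w\|\lesssim\eta^\chi_f .
\label{eq:step1}
\end{equation}

Now rescale any site $a$ of the sector on which $X$ acts. By Eq.~\eqref{eq:site}, $\partial w=S^aw$ and $\partial\cH=S^a\cH+\cH S^a$. With $S^a_{jk}=e_j^\dagger S^ae_k$, first-order perturbation theory gives
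\begin{equation}
\Pi_\perp\partial\Pi=-\sum_{j=2,3}\frac{h_j+h_1}{h_j-h_1}\,S^a_{j1}\,e_je_1^\dagger .
\end{equation}
Therefore
\begin{align}
\Pi_\perp\partial(\Pi_\perp w)={}&\Pi_\perp S^a\Pi_\perp w\nonumber\\
&+(e_1^\dagger w)\sum_{j=2,3}\frac{2h_j}{h_j-h_1}\,S^a_{j1}\,e_j .
\end{align}
The left side is $\lesssim\|\Pi_\perp w\|$ by Eq.~\eqref{eq:rule}. The first term on the right obeys the same bound because $\|S^a\|\le1$. Since $2h_j/(h_j-h_1)>2$, we obtain $|S^a_{j1}|\,\|\Pi w\|\lesssim\|\Pi_\perp w\|$. Multiplying by $\|\Pi w\|$ and using Eq.~\eqref{eq:step1},
\begin{equation}
\eta^\chi_f\gtrsim x^\chi_f\,|S^a_{j1}|\qquad(j=2,3)
\label{eq:align}
\end{equation}
for every site of that sector. This also holds trivially when $x^\chi_f=0$.

\subsection{Left-handed misalignment}

By Eq.~\eqref{eq:complete} there is a doublet site $a$ whose vector has components $(z_1,z_2,z_3)$ in the down mass basis with $|z_1|\sim1$. If $|z_2|\gtrsim\theta$, then $|S^a_{21}|\gtrsim\theta$ in that basis.

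Otherwise $|z_2|\ll\theta$. The components in the up mass basis are $z'=Vz$. Equation~\eqref{eq:hyp} and unitarity imply $|V_{cd}|\sim\theta$, so $|z_1'|\sim1$ and
\begin{equation}
|z_2'|=|V_{cd}z_1+V_{cs}z_2+V_{cb}z_3|\sim\theta .
\end{equation}
In either case there is a sector $f$ in whose left-handed mass basis
\begin{equation}
|S^a_{21}|\gtrsim\theta .
\label{eq:cab}
\end{equation}
We keep this $f$ and this $a$ from now on. Equation~\eqref{eq:align} gives
\begin{equation}
\eta^L_f\gtrsim\theta\,x^L_f .
\label{eq:left}
\end{equation}

\subsection{Right-handed misalignment}

The CKM matrix does not involve the right-handed rotations, but generic coefficients still bound them from below. Let $\Pi$ now be the right-handed projector of sector $f$. Choose a singlet site $b$ with $\|\Pi z_b\|\sim1$. Equation~\eqref{eq:align} gives
\begin{equation}
\eta^R_f\gtrsim x^R_f\,\|\Pi_\perp z_b\| .
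\end{equation}

Rescale the doublet site $a$ of Eq.~\eqref{eq:cab}. The vector $z_b$ is unchanged, while $\partial(Y^\dagger Y)=2Y^\dagger S^aY$. Choosing phases so that $Ye^R_j=y_{fj}e^L_j$, we find
\begin{equation}
\Pi_\perp\partial(\Pi_\perp z_b)=(e_1^{R\dagger}z_b)\sum_{j=2,3}\frac{2y_{f1}y_{fj}}{h_j-h_1}\,S^a_{j1}\,e^R_j ,
\end{equation}
where $S^a_{j1}$ is taken in the left-handed mass basis. The $j=2$ component, together with Eqs.~\eqref{eq:rule} and~\eqref{eq:cab}, gives $\|\Pi_\perp z_b\|\gtrsim\theta\,y_{f1}/y_{f2}$. Hence
\begin{equation}
\eta^R_f\gtrsim\theta\,\delta_f\,x^R_f,\qquad\delta_f\equiv y_{f1}/y_{f2}.
\label{eq:right}
\end{equation}

\subsection{Sum rule}

It remains to show that $x^L_f$ and $x^R_f$ cannot both be too small. Let $m=\max_\sigma\|A_\sigma\|\lesssim1$ be the largest heavy mass in units of $M$, so that $m^2G\ge1-P$. Let $L$ and $R$ be the unit vectors, in site space, of the two chiralities of the lightest quark. They obey $P_f\Lambda_f^\dagger L=y_{f1}R$ and $P_q\Lambda_fR=y_{f1}L$. Equation~\eqref{eq:X} then gives
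\begin{equation}
\begin{aligned}
\|\Lambda_f^\dagger L\|^2&\le y_{f1}^2+m^2x_f^L,\\
\|\Lambda_fR\|^2&\le y_{f1}^2+m^2x_f^R .
\end{aligned}
\end{equation}
The pseudoinverse $\Lambda_f^+$ has norm at most $1/\lambda$, and
$y_{f1}=L^\dagger\Lambda_fR=(\Lambda_f^\dagger L)^\dagger\Lambda_f^+(\Lambda_fR)$.
The Cauchy--Schwarz inequality yields
\begin{equation}
\boxed{\;(y_{f1}^2+m^2x^L_f)(y_{f1}^2+m^2x^R_f)\ge\lambda^2y_{f1}^2\;}
\label{eq:sumrule}
\end{equation}
This inequality holds at finite $\e$ and does not require generic coefficients.

\subsection{Floor Theorem}

Assume $y_{f2}\ll\lambda$, so that the light masses are suppressed by the network.

If there are no doublet messengers, then $x^R_f=0$ and Eq.~\eqref{eq:sumrule} gives $x_f^L\gtrsim\lambda^2$. If there are no singlet messengers, it gives $x^R_f\gtrsim\lambda^2$.

In general, either the first factor in Eq.~\eqref{eq:sumrule} is $\gtrsim\lambda y_{f1}\delta_f^{1/2}$ or the second is $\gtrsim\lambda y_{f1}\delta_f^{-1/2}$. The term $y_{f1}^2$ is negligible against both, because $(y_{f1}y_{f2})^{1/2}\ll\lambda$. Thus
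\begin{equation}
x^L_f\gtrsim\lambda y_{f1}\delta_f^{1/2}\quad\text{or}\quad x^R_f\gtrsim\lambda y_{f1}\delta_f^{-1/2}.
\end{equation}
Inserting these bounds in Eqs.~\eqref{eq:left} and~\eqref{eq:right} proves the following.

\thmbox{\textbf{Floor Theorem.}
Let a network of the form~\eqref{eq:L} have independent generic coefficients, satisfy Eq.~\eqref{eq:hyp}, and have $y_c,y_s\ll\lambda$. Then for at least one $f\in\{u,d\}$,
\begin{equation}
\eta\gtrsim
\begin{cases}
\theta\lambda^2 & \text{singlets only},\\[2pt]
\theta\lambda^2\,\delta_f & \text{doublets only},\\[2pt]
\theta\lambda\,y_{f1}\,\delta_f^{1/2} & \text{any network}.
\end{cases}
\end{equation}}

For the values~\eqref{eq:data} and $\lambda\sim1$, the case $f=d$ gives $\xi^8$, $\xi^{24}$ and $\xi^{75}$. The case $f=u$ is weaker and sets the three floors:
\begin{equation}
\xi^{8}\simeq0.22,\quad\xi^{42}\simeq4.0\times10^{-4},\quad\xi^{89}\simeq6.2\times10^{-8}.
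\label{eq:floors}
\end{equation}

The first case shows that no arrangement of generic singlet chains suppresses FCNCs below Cabibbo size, relative to $\lambda^2$. The small mixing angles estimated in Ref.~\cite{UF} are compatible with this because the Higgs vertices there already carry the factors $(\e^3,\e^2,1)$, so that $\lambda\lesssim\e^3$.

\section{Tree Inversion Theorem}
\label{sec:tree}

\subsection{Normalized zero mode}

To reach the floors we need branching chains. Consider a rooted tree of sites. Each site $a$ other than the root has a parent $p(a)$ and its own mirror, with
\begin{equation}
(A\phi)_a=M_a\phi_a-\mu_a\phi_{p(a)},\qquad M_a,\mu_a\neq0 .
\end{equation}
The kernel is spanned by
\begin{equation}
\psi_a=\frac{\omega_a}{\sqrt{\sum_b|\omega_b|^2}},\qquad
\omega_a=\prod_{b}\frac{\mu_b}{M_b}.
\label{eq:psi}
\end{equation}
The product runs over the non-root sites on the path from the root to $a$, including $a$. The sum runs over all sites.

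\subsection{Inversion formula}

For a non-root site $b$, let $I_{ab}=1$ if $a$ is $b$ or a descendant of $b$, and $I_{ab}=0$ otherwise. Let $\pi_b=\sum_aI_{ab}|\psi_a|^2$. Then
\begin{equation}
K_{ab}=\frac{\psi_a\,(I_{ab}-\pi_b)}{M_b\psi_b}.
\end{equation}
To verify this, use $\mu_c\psi_{p(c)}=M_c\psi_c$ to find
\begin{equation}
(AK)_{cb}=\frac{M_c\psi_c}{M_b\psi_b}\left(I_{cb}-I_{p(c)b}\right)=\delta_{cb}.
\end{equation}
Also $\psi^\dagger K=0$, by the definition of $\pi_b$. These two properties characterize $A^\dagger(AA^\dagger)^{-1}$. The formula is a weighted form of the pseudoinverse of the incidence matrix of a tree~\cite{Bapat}. Forming $G=KK^\dagger$ gives the following.

\thmbox{\textbf{Tree Inversion Theorem.}
For hops of any size, the light mode of a tree is given by Eq.~\eqref{eq:psi}, and $G_{aa'}=\psi_a\psi_{a'}^*\Gamma_{aa'}$ with
\begin{equation}
\Gamma_{aa'}=\sum_{b\neq\text{root}}\frac{(I_{ab}-\pi_b)(I_{a'b}-\pi_b)}{|M_b\psi_b|^2}.
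\label{eq:Gamma}
\end{equation}}

Now take $|M_a|\sim1$ and $|\mu_a|\lesssim1$. We call $n$ the \emph{depth} of $a$ if $|\psi_a|\sim\xi^n$. Depth does not decrease away from the root, so $\pi_b\sim|\psi_b|^2$.

Let $a\wedge a'$ be the last site shared by the paths from the root to $a$ and to $a'$. A term of Eq.~\eqref{eq:Gamma} with $I_{ab}=I_{a'b}=1$ is $\lesssim|\psi_{a\wedge a'}|^{-2}$. Every other term contains a factor $\pi_b$ and is $\lesssim1$. Hence
\begin{equation}
|\Gamma_{aa'}|\lesssim|\psi_{a\wedge a'}|^{-2}.
\label{eq:Gbound}
\end{equation}

\subsection{Explicit four-site example}

Take the UF chain with hops $(1,2,4)/9$, unit coefficients, and one right-handed quark attached without suppression. Then $\omega=(1,1,\xi,\xi^3,\xi^7)$. The corner element of Ref.~\cite{UF} corresponds to the last entry, $\xi^7\simeq0.271$. The overlap that enters the physical Yukawa coupling is $0.271/\sqrt{3.09}\simeq0.154$. Normalization preserves the exponent but changes the coefficient by a factor of $1.76$.

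\section{Optimal Networks for the $B$-Lattice Quark Masses}
\label{sec:textures}

\subsection{Three-tree network}

Take three disconnected doublet trees $T_1,T_2,T_3$. Give each right-handed quark its own singlet chain, possibly of length zero. Let $r_j$ be the zero-mode amplitude at the tip of the $j$th up-type chain. There are nine Higgs vertices:
\begin{itemize}
\item for $i\le j$, the vertex $\lambda_{ij}$ joins a site $a_{ij}\in T_i$ to the tip of the $j$th up-type chain;
\item for each $i$, one vertex joins a site of $T_i$ to the tip of the $i$th down-type chain.
\end{itemize}

The full mass matrix of charge $-1/3$, including $v$, is a direct sum of three blocks with one light quark each. The tree-level $Z$ and Higgs couplings of $d$, $s$ and $b$ are therefore flavor diagonal to all orders in $v/M$.

In the up sector, Sec.~\ref{sec:tree} gives exactly
\begin{align}
Y_{ij}&=\lambda_{ij}\,\psi^*_{a_{ij}}\,r_j\qquad(i\le j),\label{eq:Ytree}\\
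X^L&=Y\,\diag(\gamma_1,\gamma_2,\gamma_3)\,Y^\dagger,\label{eq:XLtree}\\
X^R_{jk}&=\sum_iY_{ij}^*\,Y_{ik}\,\Gamma_{a_{ij}a_{ik}} ,\label{eq:XRtree}
\end{align}
with $Y_{ij}=0$ for $i>j$. Here $\gamma_j\lesssim|r_j|^{-2}$ is the diagonal element of $\Gamma$ at the tip of chain $j$. It vanishes for a chain of length zero.

We give the top no singlet chain and take $|r_1|\sim|r_2|\sim\xi^{\rho}$, with $0\le\rho\le47/2$. The remaining depths are chosen so that
\begin{equation}
Y_u\sim\begin{pmatrix}\xi^{64}&\xi^{38}&\xi^{25}\\0&\xi^{30}&\xi^{17}\\0&0&1\end{pmatrix},\quad
Y_d\sim\begin{pmatrix}\xi^{59}&0&0\\0&\xi^{43}&0\\0&0&\xi^{22}\end{pmatrix}.
\label{eq:texture}
\end{equation}
How a given depth is divided into hops does not affect the bounds below.

\subsection{Masses and mixing}

Write $Y_u=U\hat yW^\dagger$ and $C_{ij}=Y_{ij}/Y_{jj}$. Appendix~\ref{app:diag} shows that the masses scale as in Eq.~\eqref{eq:data}. It also shows that, up to errors of order $\xi^{60}$,
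\begin{equation}
\begin{aligned}
\left|\frac{V_{us}}{V_{ud}}\right|&=|C_{12}|,&
\left|\frac{V_{ub}}{V_{ud}}\right|&=|C_{12}C_{23}-C_{13}|,\\
\left|\frac{V_{ts}}{V_{tb}}\right|&=|C_{23}|,&
\left|\frac{V_{td}}{V_{tb}}\right|&=|C_{13}|,
\end{aligned}
\label{eq:CKM}
\end{equation}
and that the right-handed rotation obeys, entry by entry,
\begin{equation}
|W|\lesssim\begin{pmatrix}1&\xi^{42}&\xi^{89}\\\xi^{42}&1&\xi^{47}\\\xi^{89}&\xi^{47}&1\end{pmatrix}.
\label{eq:W}
\end{equation}

Any pair of Yukawa matrices can be brought by weak-basis rotations to a diagonal $Y_d$ and an upper-triangular $Y_u$. Each of the nine entries is proportional to its own Higgs vertex, and the zero modes do not depend on those vertices. The measured masses and CKM matrix can therefore be matched exactly.

The measured CKM moduli~\cite{PDG} require
\begin{equation}
\left(\frac{|C_{12}|}{\xi^{8}},\frac{|C_{23}|}{\xi^{17}},\frac{|C_{13}|}{\xi^{25}}\right)\simeq(1.03,\,0.98,\,0.91),
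\end{equation}
with $|\arg(C_{12}C_{23}/C_{13})|\simeq24^\circ$. This phase is an input. It accounts for $|V_{ub}|\simeq0.4\,\xi^{25}$, which Ref.~\cite{UF} writes as $\xi^{30}$.

\subsection{Saturation Theorem}

Give all Higgs vertices exponent zero, and make each tree a \emph{star}: $a_{33}$ is the root of $T_3$, and every other Higgs site ends its own arm from the root. Paths to distinct Higgs sites then meet only at the root. Equations~\eqref{eq:Gbound} and~\eqref{eq:XRtree} give
\begin{equation}
|X^R|\lesssim\begin{pmatrix}\xi^{2\rho}&\xi^{102}&\xi^{89}\\\xi^{102}&\xi^{2\rho}&\xi^{47}\\\xi^{89}&\xi^{47}&1\end{pmatrix}.
\end{equation}
In the mass basis, $\hat X^R=W^\dagger X^RW$ and $\hat X^L=\hat yW^\dagger\diag(\gamma_1,\gamma_2,0)W\hat y$. Multiplying out with Eq.~\eqref{eq:W},
\begin{equation}
\begin{aligned}
|\hat X^R_{21}|&\lesssim\xi^{42+2\rho},&|\hat X^R_{31}|&\lesssim\xi^{89},\\
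|\hat X^L_{21}|&\lesssim\xi^{136-2\rho},&|\hat X^L_{31}|&\lesssim\xi^{153-2\rho}.
\end{aligned}
\label{eq:upper}
\end{equation}
No cancellation between terms has been used.

With no singlet chains we have $\rho=0$ and $X^L=0$, so $\eta\lesssim\xi^{42}$. At $\rho=47/2$ the two $uc$ bounds coincide and $\eta\lesssim\xi^{89}$. This choice has $|r_{1,2}|\sim\e^{47/18}\sim(y_uy_c)^{1/4}$, on the lattice of eighteenths also used in Ref.~\cite{UF}.

For singlets alone, exchange the two chiralities. Root a singlet star at each $u_{Rj}$, with an arm of the depth of $Y_{ij}$ ending on a Higgs vertex with $q_i$. Use three separate chains for the down sector. The counterpart of Eq.~\eqref{eq:XRtree} shows that $X_u^L$ has diagonal entries $\lesssim1$ and off-diagonal entries $\lesssim\xi^{17}$. Since $U=1+O(\xi^8)$, we find $\eta\lesssim\xi^8$.

All three networks satisfy the hypotheses of the Floor Theorem, and their upper bounds match Eq.~\eqref{eq:floors}.

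\thmbox{\textbf{Saturation Theorem.}
Among generic networks with $\lambda\sim1$ that obey Eqs.~\eqref{eq:data} and~\eqref{eq:hyp}, the smallest attainable order of $\eta$ is
\begin{equation}
\eta_{\min}\sim\begin{cases}\e^{8/9}&\text{singlets only},\\ \e^{14/3}&\text{doublets only},\\ \e^{89/9}&\text{any network}.\end{cases}
\end{equation}
Each is attained by a network with no tree-level FCNCs among $d$, $s$ and $b$.}

\subsection{Numerical benchmark}
\label{sec:bench}

Stars use many fields, but Eq.~\eqref{eq:Gbound} allows arms to share their first sites. Table~\ref{tab:bench} gives a compact network with $\rho=7$, a choice explained in Sec.~\ref{sec:box}. It has eight doublet and six singlet VLQs, or 22 Dirac color triplets. Its hops lie between $0.05$ and $0.27$. The nonzero columns of each $\Lambda_f$ have disjoint supports and norms of order one, so $\lambda\sim1$.

\begin{table}[t]
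\caption{The benchmark network. Numbers are depths, and arrows run from parent to child. A subscript names the singlet chain whose tip is joined to that site by a Higgs vertex. The vertices $\lambda_{13}$ and $\lambda_{23}$ are of order $\e=\xi^9$, and the other seven are of order one.}
\label{tab:bench}
\begin{tabular}{ll}
\toprule
$T_1$ & $0\to16_t\to30\to44_d\to57_u$\\
 & with a branch $16\to31_c$\\
$T_2$ & $0\to8_t\to23_{c,s}$\\
$T_3$ & $0_t\to11_b$\\
\midrule
$u_R$, $c_R$ & $0\to7$ each\\
$t_R$ & $0$\\
$d_R$ & $0\to15$\\
$s_R$ & $0\to10\to20$\\
$b_R$ & $0\to11$\\
\bottomrule
\end{tabular}
\end{table}

Adding depths and vertex exponents reproduces Eq.~\eqref{eq:texture}. The paths to the up-type Higgs sites separate at depth 16 in $T_1$ and at depth 8 in $T_2$. At the root of $T_3$, Eq.~\eqref{eq:Gamma} gives $\Gamma\sim\xi^{22}$. Hence
\begin{equation}
|X^R|\lesssim\begin{pmatrix}\xi^{14}&\xi^{70}&\xi^{57}\\\xi^{70}&\xi^{14}&\xi^{31}\\\xi^{57}&\xi^{31}&\xi^{18}\end{pmatrix}.
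\end{equation}
After rotation by $W$, the right-handed $uc$, $ut$ and $ct$ couplings are $\lesssim\xi^{56}$, $\xi^{57}$ and $\xi^{31}$. The left-handed bounds of Eq.~\eqref{eq:upper} are unchanged. Thus
\begin{equation}
\eta\lesssim\xi^{56}\simeq3\times10^{-5}.
\end{equation}
Every flavor-diagonal entry of $X^{L,R}_{u,d}$ is $\lesssim\xi^{14}\simeq0.07$. The physical couplings carry a further factor $v^2/M^2$, which is $7.6\times10^{-3}$ at $M=2$~TeV.

\section{Flavor Constraints: $\Delta F=2$ Boxes}
\label{sec:box}

Tree-level $Z$ exchange contributes to meson mixing at order $v^2/M^4$. Higgs boxes contribute at order $1/(16\pi^2M^2)$ and can be as important~\cite{AFHM}.

Consider the boxes with four Yukawa vertices in the unbroken theory. At Euclidean loop momentum $kM$, each fermion line carries the flavor matrix
\begin{equation}
\cH/k^2+X(k^2).
\end{equation}
The first term comes from the light quarks. The second is Eq.~\eqref{eq:X} with $G$ replaced by $G(1+k^2G)^{-1}$. Appendix~\ref{app:prop} shows that Eq.~\eqref{eq:Gbound} survives this replacement, with an extra factor $(1+k^2)^{-1}$. The off-diagonal bounds above therefore apply to $X(k^2)$ as well.

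A box connects both members of a doublet, so we also need $X_u^L$ in the down basis and $X_d^L$ in the up basis. The first follows from Eq.~\eqref{eq:XLtree}:
\begin{equation}
|(X^L_u)_{ds}|\lesssim\frac{|Y_{12}Y_{22}|}{|r_2|^2}\sim\xi^{68-2\rho}.
\end{equation}
Its $db$ and $sb$ entries vanish, so these boxes give no new contribution to $B_d$ or $B_s$ mixing.

At the tree-level optimum $\rho=47/2$, the $ds$ entry is $\xi^{21}\simeq0.02$. Loop effects then dominate the flavor constraints, and minimizing $\eta$ is not the best phenomenological choice. The exponents $68-2\rho$ and $42+2\rho$ are equal at $\rho=13/2$, which is why the benchmark has $\rho=7$.

In the benchmark $X^L_d\lesssim\diag(\xi^{88},\xi^{46},\xi^{22})$, and its $uc$ entry is $\lesssim\xi^{8+46}$. Every heavy $ds$ or $uc$ factor in these boxes is thus at most of order
\begin{equation}
\zeta=\xi^{54}=\e^6\simeq4\times10^{-5}.
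\end{equation}

For an order-of-magnitude estimate we set the coefficients to one and use the box normalization of Ref.~\cite{AFHM}. At $M=2$~TeV, two heavy lines give $\zeta^2/(128\pi^2M^2)\simeq4\times10^{-13}~\text{TeV}^{-2}$. In kaon mixing, the interference with a top line is larger:
\begin{equation}
\frac{2\zeta\,|V_{td}V_{ts}|}{128\pi^2M^2}\ln\frac{M^2}{m_t^2}\simeq3\times10^{-11}~\text{TeV}^{-2}.
\end{equation}
This is about a hundred times below the bound $3.4\times10^{-9}~\text{TeV}^{-2}$ on the imaginary part quoted in Ref.~\cite{CLPZ}.

\section{Comparison with Chain and Clockwork Models}

Table~\ref{tab:compare} compares the tree-level couplings. The entries for earlier models are our power-counting readings of their published parameters:
\begin{itemize}
\item For AFHM, a nonuniversal diagonal matrix is rotated by $V$.
\item For the clockwork, we multiply the doublet overlaps $(\theta^3,\theta^2,1)$.
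\item For the $SU(2)$ chains, the $ds$ entry is quadratic in a spurion of modulus $0.04$ whose components have ratio $|V_{td}/V_{ts}|$. The $db$ and $sb$ entries are of CKM size.
\item For UF, we multiply the mixing angles estimated there.
\end{itemize}

\begin{table}[t]
\caption{Orders of magnitude of the tree-level flavor-changing $Z$ couplings, in units of $v^2/M^2$, with the overall Higgs coupling set to one.}
\label{tab:compare}
\begin{tabular}{lccc}
\toprule
Model & $ds$ or $uc$ & $\eta$ & $sb$\\
\midrule
AFHM~\cite{AFHM} & $0.2$ & $0.2$ & $0.04$\\
Clockwork~\cite{Clockwork} & $6\times10^{-4}$ & $10^{-2}$ & $0.05$\\
$SU(2)$ chains~\cite{GPS} & $3\times10^{-4}$ & $10^{-2}$ & $0.04$\\
UF~\cite{UF} & $2\times10^{-5}$ & $10^{-3}$ & $0.02$\\
\midrule
Doublet stars & $4\times10^{-4}$ & $4\times10^{-4}$ & $0$\\
Benchmark & $3\times10^{-5}$ & $3\times10^{-5}$ & $0$\\
Optimal stars & $6\times10^{-8}$ & $6\times10^{-8}$ & $0$\\
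\bottomrule
\end{tabular}
\end{table}

The optimal stars lower $\eta$ by at least four orders of magnitude relative to these models. They do so with Higgs vertices of order one and with no relations among the couplings.

The benchmark has 22 triplets, against 27 for AFHM and 26 for the clockwork, although some of its hops are smaller than theirs. The $SU(2)$ chains use fewer fields and still smaller hops. We have not minimized the field content.

\section{Discussion}

The results have four limitations.

\emph{(i)~Independent coefficients.}
The Floor Theorem concerns exponents for generic couplings. A tuned model, or one whose couplings are related by a non-Abelian symmetry as in Refs.~\cite{MFP,GPS}, lies outside its hypotheses. The sum rule~\eqref{eq:sumrule} still holds for such models.

\emph{(ii)~Tree level.}
Optimality is proved for the tree-level quantity $\eta$. We have bounded the Higgs boxes of our networks, but we have not proved a floor that includes loops. A full analysis would also treat penguins, dipoles, right-handed charged currents and oblique corrections.

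\emph{(iii)~Origin of the graph.}
The absent links are part of the definition of the model at the scale $M$. We have not derived them from the $\mathbb{Z}_{18}$ symmetry of Ref.~\cite{UF}, nor treated its lepton and axion sectors. Loops mix doublet sites that couple to the same singlet, so the exact zeros in the down sector receive radiative corrections.

\emph{(iv)~Range of validity.}
With 22 extra triplets and $\alpha_s(M)\simeq0.083$, the one-loop QCD coupling diverges near $2\times10^4M$. Higgs vertices close to one can require a completion earlier, through their own running and that of the Higgs quartic, as in clockwork models~\cite{Clockwork}.

\section{Conclusions}

The tree-level flavor protection available from chain locality has a sharp limit, which depends on the gauge representations of the messengers. Generic singlet networks with Higgs couplings of order one always leave a $Z$ coupling of order $|V_{us}|\,v^2/M^2$ or larger. Doublet networks can gain a factor $m_u/m_c$. Networks with both types can gain a factor $y_u(m_u/m_c)^{1/2}$, and no generic network gains more.

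For the $B$-lattice masses these limits are $\e^{8/9}$, $\e^{14/3}$ and $\e^{89/9}$. Each is reached by a network of trees whose normalized Yukawa and $Z$ couplings are known in closed form.

\appendix

\section{Series Expansions and the Derivative Rule}
\label{app:series}

Let $\nu$ be a common denominator of the $p_\ell$, and put $\tau=\e^{1/\nu}$. Let $\mathbb{F}$ be the field of rational functions of the $c_\ell$ and $c_\ell^*$. In site space, the entries of $K$, $P$, $Y$, $X$, $\cH$ and $w_\alpha$ are rational in the couplings and their conjugates. They are therefore Laurent series in $\tau$ over $\mathbb{F}$. The same holds for $P|a\rangle$, which is the site-space form of $z_a$.

It remains to treat the eigenprojectors. On the light space, the characteristic polynomial of $\cH$ is
\begin{equation}
h^3-\sigma_1h^2+\sigma_2h-\sigma_3 ,
\end{equation}
and the $\sigma_k$ are series of the same kind. Put $\sigma_0=1$, substitute $h=(\sigma_k/\sigma_{k-1})\,t$, and divide by the dominant coefficient. Because $h_1\ll h_2\ll h_3$, the result at $\tau=0$ is proportional to $t^{3-k}(t-1)$.

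The root $t=1$ is simple. The implicit function theorem expresses it as a power series in $\tau$, whose coefficients are found recursively in $\mathbb{F}$. The series converges locally uniformly near generic $c_\ell$. Hence each $h_j$ is a Laurent series over $\mathbb{F}$, and so is
\begin{equation}
e_je_j^\dagger=P\prod_{k\ne j}\frac{\cH-h_k}{h_j-h_k}.
\end{equation}

The squared norms and moduli used in Sec.~\ref{sec:floor} are built from these series. Each either vanishes identically or has a definite leading power, whose coefficient is nonzero for generic $c_\ell$. Any two can therefore be compared. Termwise differentiation gives Eq.~\eqref{eq:rule}.

\section{Diagonalization of the Triangular Texture}
\label{app:diag}

Write $Y_u=C\Delta$, with $\Delta=\diag(Y_{jj})$ and $C$ unit upper triangular. Since $C\to1$ as $\e\to0$, the singular values are $y_j=|Y_{jj}|\,[1+o(1)]$.

The matrix $Y_uY_u^\dagger=C|\Delta|^2C^\dagger$ is dominated by the third column of $C$. Its inverse is dominated by the first row of $C^{-1}$. Therefore
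\begin{align}
e_3^L&\propto(C_{13},\,C_{23},\,1)^T+O(y_c^2/y_t^2),\\
e_1^L&\propto(1,\,-C_{12},\,C_{12}C_{23}-C_{13})^\dagger+O(y_u^2/y_c^2).
\end{align}
The errors are of order $\xi^{60}$ and $\xi^{68}$. Since $Y_d$ is diagonal, $V=U^\dagger$ up to phases, which gives Eq.~\eqref{eq:CKM}. The vector $e_2^L$ is the conjugate cross product of the other two, with components $\lesssim(\xi^8,1,\xi^{17})$.

Put $(s_1,s_2,s_3)=(25,17,0)$. The $(i,j)$ entries of $C$, $C^{-1}$ and $U$ are all $\lesssim\xi^{|s_i-s_j|}$. By the triangle inequality, the same is true of their products and adjoints. Now
\begin{equation}
W=\Delta^{-1}(C^{-1}U)\,\hat y=\Delta^\dagger(C^\dagger U)\,\hat y^{-1}.
\end{equation}
Use the first form below the diagonal and the second above it. For $i<j$,
\begin{equation}
|W_{ij}|,\;|W_{ji}|\lesssim\frac{y_i}{y_j}\,\xi^{\,s_i-s_j}.
\end{equation}
The exponents for the pairs $12$, $23$ and $13$ are $34+8$, $30+17$ and $64+25$, as in Eq.~\eqref{eq:W}.

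\section{Tree Propagator at Finite Momentum}
\label{app:prop}

Let $d(a,a')$ be the sum of the hop exponents, in ninths, along the path from $a$ to $a'$. Then $\xi^{d(a,a')}\sim|\psi_a\psi_{a'}|/|\psi_{a\wedge a'}|^2$. By the triangle inequality, the matrices with entries $\lesssim\xi^{d(a,a')}$ form an algebra. Equation~\eqref{eq:Gbound} states that $G$ belongs to it.

For a tree with $n$ mirrors, $G$ has $n$ nonzero eigenvalues $g_i$. They satisfy $g_i\sim1$, because $\|G\|\lesssim1$ and $\|A\|\lesssim1$. The Cayley--Hamilton theorem on the heavy subspace gives
\begin{equation}
G(1+k^2G)^{-1}=\frac{\sum_{j=0}^{n-1}k^{2j}\,G\,q_j(G)}{\prod_{i=1}^n(1+k^2g_i)},
\end{equation}
where the $q_j$ are polynomials with bounded coefficients. Each $G\,q_j(G)$ lies in the algebra. Hence, uniformly for $k^2\ge0$,
\begin{equation}
\left|\left[G(1+k^2G)^{-1}\right]_{aa'}\right|\lesssim\frac{|\psi_a\psi_{a'}|}{|\psi_{a\wedge a'}|^2}\,\frac{1}{1+k^2}.
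\end{equation}

\begin{thebibliography}{99}

\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Nucl.\ Phys.\ B \textbf{147}, 277 (1979).

\bibitem{LNS} M.~Leurer, Y.~Nir, and N.~Seiberg, Nucl.\ Phys.\ B \textbf{398}, 319 (1993); \textbf{420}, 468 (1994).

\bibitem{UF} V.~Barger, ``Unified Flavor: Lattice Quantization, Chain Locality, and a Dynamical Origin of Hierarchical Yukawas,'' arXiv:2603.11341.

\bibitem{AFHM} N.~Arkani-Hamed, C.~Figueiredo, L.~J.~Hall, and C.~A.~Manzari, ``Generating the fermion mass hierarchy at the TeV scale,'' arXiv:2602.17754.

\bibitem{Clockwork} R.~Alonso, A.~Carmona, B.~M.~Dillon, J.~F.~Kamenik, J.~Martin Camalich, and J.~Zupan, ``A clockwork solution to the flavor puzzle,'' arXiv:1807.09792.

\bibitem{MFP} A.~Greljo, A.~Palavri\'c, and B.~A.~Stefanek, arXiv:2512.04159.

\bibitem{GPS} A.~Greljo, X.~Ponce D\'iaz, and L.~Sch\"onewei\ss, ``Flavour Chains at the TeV Edge,'' arXiv:2611.05464.

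\bibitem{dAPS} F.~del Aguila, M.~P\'erez-Victoria, and J.~Santiago, JHEP \textbf{09}, 011 (2000).

\bibitem{NS} Y.~Nir and N.~Seiberg, Phys.\ Lett.\ B \textbf{309}, 337 (1993).

\bibitem{BGNP} K.~Blum, Y.~Grossman, Y.~Nir, and G.~Perez, Phys.\ Rev.\ Lett.\ \textbf{102}, 211802 (2009).

\bibitem{CLPZ} L.~Calibbi, Z.~Lalak, S.~Pokorski, and R.~Ziegler, ``Universal Constraints on Low-Energy Flavour Models,'' arXiv:1204.1275.

\bibitem{NR} Y.~Nir and G.~Raz, ``Quark-Squark Alignment Revisited,'' arXiv:hep-ph/0206064.

\bibitem{Patel} K.~M.~Patel, ``Graph-theoretic determination of massless modes in latticized theory-space models,'' arXiv:2604.20138.

\bibitem{Bapat} R.~B.~Bapat, ``Moore--Penrose inverse of the incidence matrix of a tree,'' Linear Multilinear Algebra \textbf{42}, 159 (1997).

\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys.\ Rev.\ D \textbf{110}, 030001 (2024).

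\end{thebibliography}

\end{document}
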